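\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
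\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Covolume polynomials from subvarieties of the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{covolume polynomials, Lorentzian polynomials, equivariant cohomology, Richardson varieties, skew Schubert polynomials, Grothendieck polynomials}
\subjclass[2020]{14M15, 14C17, 05E14, 52B40}

\begin{abstract}
We prove that the normal form of the equivariant class of any irreducible torus-stable subvariety of the flag variety is, after a change of signs, a covolume polynomial. This contains the theorem of Cid-Ruiz, Li and Matherne on double Richardson polynomials. For Richardson varieties we also prove a version in ordinary $K$-theory. We settle all four parts of their question on skew Schubert polynomials: these have M-convex support, are discretely log-concave, and are dually Lorentzian, but, unlike Schubert and skew Schur polynomials, they need not be denormalized Lorentzian.
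\end{abstract}

\maketitle

\section{Introduction}

Many sequences $a_0,\dots,a_n$ of geometric origin satisfy the \emph{log-concavity} inequalities $a_i^2\ge a_{i-1}a_{i+1}$. For the coefficients of a homogeneous polynomial, the theory of Br\"and\'en and Huh \cite{BH} offers two explanations of such inequalities. The polynomial may be \emph{denormalized Lorentzian}, or it may be \emph{dually Lorentzian} \cite{RSW}. Neither property implies the other. The geometric source of the second one is Aluffi's class of \emph{covolume polynomials} \cite{Alu}, which are exactly the constant-coefficient differential operators that preserve volume polynomials \cite{GHMSW}.

Cid-Ruiz, Li and Matherne \cite[Theorem 5.5]{CLM} proved that, for $u\le w$ in $S_n$, the \emph{double Richardson polynomial}
\[
\fR_{w/u}(\ttt,\sss)\;=\;\fS_u(\ttt;s_1,\dots,s_n)\,\fS_{w_0w}(\ttt;s_n,\dots,s_1)
\]
becomes a covolume polynomial when $\sss$ is replaced by $-\sss$. This polynomial is one of many representatives of the equivariant class of the Richardson variety $R_u^w$ in the flag variety $\Fl_n$. Every class on $\Fl_n$ also has a distinguished representative, its \emph{normal form}, which has degree at most $n-i$ in $t_i$. For a subvariety $Y\subset\Fl_n$, let $\fS_Y(\ttt)$ be the normal form of its class. If $Y$ is stable under the diagonal torus $T$, let $\fS_Y(\ttt,\sss)$ be the normal form of its equivariant class.

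Schubert varieties give the (double) Schubert polynomials. For $Y=R_u^w$ we write $\fS_{w/u}$ in place of $\fS_Y$. Then $\fS_{w/u}(\ttt)$ is the \emph{skew Schubert polynomial} of Lenart and Sottile \cite{LS}, and we call $\fS_{w/u}(\ttt,\sss)$ the \emph{double skew Schubert polynomial}.

\begin{headthm}[Theorem \ref{thm:flag}]\label{A}
Let $Y\subset\Fl_n$ be any irreducible subvariety. Then $\fS_Y(\ttt)$ is a covolume polynomial. If $Y$ is $T$-stable, then so is $\fS_Y(\ttt,-\sss)$.
\end{headthm}

Double Richardson polynomials for $S_n$ are specializations of double skew Schubert polynomials for $S_{2n}$ (Proposition \ref{prop:recover}), so Theorem \ref{A} contains the theorem of \cite{CLM}. It also applies to torus orbit closures and to components of Hessenberg varieties and Springer fibers. For general $Y$ its conclusion is optimal: up to monomial factors, scalars and limits, every covolume polynomial has the form $\fS_Y(\ttt)$ (Proposition \ref{prop:converse}).

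For Richardson varieties we can pass to $K$-theory. Let the \emph{skew Grothendieck polynomial} $\fG_{w/u}(\ttt)$ be the normal form of the class of the structure sheaf of $R_u^w$. Its lowest homogeneous component is $\fS_{w/u}(\ttt)$. We denote by $\fG^{(j)}_{w/u}$ the component of degree $\deg\fS_{w/u}+j$.

\begin{headthm}[Theorem \ref{thm:K}]\label{B}
Let $u\le w$ and $d=\ell(w)-\ell(u)$. Then $\sum_{j=0}^d(-1)^jz^{d-j}\fG^{(j)}_{w/u}(\ttt)$ is a covolume polynomial.
\end{headthm}

\begin{headcor}[Corollary \ref{cor:properties}]\label{C}
The polynomials in Theorems \ref{A} and \ref{B} are dually Lorentzian, have M-convex support, and are discretely log-concave. In particular, this holds for all skew Schubert polynomials, and all skew Grothendieck polynomials have saturated Newton polytopes.
\end{headcor}

Question 5.11 of \cite{CLM} asks whether skew Schubert polynomials (a) have M-convex support, (b) are discretely log-concave, (c) are dually Lorentzian, and (d) are denormalized Lorentzian. Corollary \ref{C} answers (a), (b) and (c) affirmatively. For $w=w_0$, its last assertion recovers a result of Nguyen-Dang and Wang \cite{NW} on Grothendieck polynomials; see \cite{Cid2} for double Grothendieck polynomials.

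There was good evidence for (d). Settling conjectures of \cite{HMMS}, Nguyen-Dang \cite{Ngu} and Zhang \cite{Zha} proved that skew Schur polynomials are denormalized Lorentzian, and Nguyen-Dang and Wang \cite{NW} proved the same for Schubert polynomials and sign-corrected homogenized Grothendieck polynomials. By \cite[Corollary 3.8]{BH}, the products $\fR_{w/u}(\ttt,\mathbf 0)$ are then denormalized Lorentzian as well. Nevertheless, the answer to (d) is negative.

\begin{headthm}[Theorem \ref{thm:counter}]\label{D}
For every $n\ge 2824$ there are explicit permutations $u\le w$ in $S_n$ such that $\fS_{w/u}(\ttt)$ is not denormalized Lorentzian.
\end{headthm}

Thus, of the two Lorentzian properties of Schubert polynomials, exactly one extends to skew Schubert polynomials. We do not claim that $2824$ is minimal. Despite the size of the example, the proof is a hand computation in $\Gr(5,10)$.

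\medskip
\noindent\textbf{Outline.}
Section \ref{sec:prelim} collects conventions and the results we quote. Section \ref{sec:chern} deduces a statement on equivariant Chern numbers from the multidegree theorem of \cite{CLM}. We prove Theorem \ref{A} in Section \ref{sec:normal}, Theorem \ref{B} and Corollary \ref{C} in Section \ref{sec:K}, and Theorem \ref{D} in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$, and subvarieties are closed. The degree of a cohomology class means its complex codimension.

\subsection{Lorentzian and covolume polynomials}

A finite set $J\subset\NN^p$ is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is an index $j$ with $\alpha_j<\beta_j$ and $\alpha-\ee_i+\ee_j\in J$. Let $h=\sum_\alpha a_\alpha\ttt^\alpha$ be homogeneous of degree $d$ with nonnegative coefficients. It is \emph{Lorentzian} if its support is M-convex and the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue. It is \emph{denormalized Lorentzian} if $\sum_\alpha a_\alpha\ttt^\alpha/\alpha!$ is Lorentzian. In that case
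\begin{equation}\label{eq:hessian}
(a_{\alpha+\ee_i+\ee_j})_{i,j}\ \text{ has at most one positive eigenvalue for all $\alpha\in\NN^p$ with $|\alpha|=d-2$,}
\end{equation}
and the same holds for the principal submatrices of these matrices. We say that $h$ is \emph{dually Lorentzian} if $\ttt^\mu h(t_1^{-1},\dots,t_p^{-1})$ is denormalized Lorentzian for large $\mu$, and \emph{discretely log-concave} if $a_\alpha^2\ge a_{\alpha+\ee_i-\ee_j}a_{\alpha-\ee_i+\ee_j}$ for all $\alpha,i,j$.

\begin{definition}[\cite{Alu}]
For an irreducible subvariety $X\subset\PP^{m_1}\times\dots\times\PP^{m_p}$, let $P_{[X]}(\ttt)$ be the polynomial of degree at most $m_i$ in $t_i$ that expresses $[X]$ in the hyperplane classes. A \emph{covolume polynomial} is a limit of positive multiples of such polynomials.
\end{definition}

\begin{proposition}\label{prop:known}
The following statements are known.
\begin{enumerate}[\rm (i)]
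\item Covolume polynomials are dually Lorentzian, have M-convex support, and are discretely log-concave \cite[Proposition 2.8, Corollary 2.12]{Alu}, \cite[Proposition 5.7]{CLM}.
\item Linear substitutions with nonnegative coefficients preserve covolume polynomials \cite[Theorem 2.13]{Alu}.
\item Setting two variables equal preserves denormalized Lorentzian polynomials \cite[Lemma 4.8]{BLP}.
\item Let $(\CC^*)^p$ act linearly on a vector space $W$ with all weights in $\NN^p\setminus\{\mathbf 0\}$. The equivariant class in $\ZZ[t_1,\dots,t_p]$ of an irreducible stable subvariety of $W$ is a covolume polynomial \cite[Theorem 3.5, Remark 4.1]{CLM}.
\end{enumerate}
\end{proposition}

\subsection{The flag variety}

Our references are \cite{AF,Bri,Ful}. Let $B,B^-\subset\GL_n$ be the upper and lower triangular groups, $T=B\cap B^-$, and $E_j=\langle e_1,\dots,e_j\rangle\subset\CC^n$. We write $F_k$ both for the $k$-th space of a flag and for the tautological bundle, and we set $Q_k=\CC^n/F_k$. A permutation $v$ is identified with the flag $F_k=\langle e_{v(1)},\dots,e_{v(k)}\rangle$. Let $X^w=\overline{Bw}$ and $X_u=\overline{B^-u}$. Their intersection $R_u^w$ is nonempty exactly when $u\le w$. It is then reduced and irreducible of dimension $\ell(w)-\ell(u)$.

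Put $x_i=-c_1^T(F_i/F_{i-1})$ and $s_j=-c_1^T(\CC e_j)$. The monomials $\xx^\alpha$ with $\alpha_i\le n-i$ form a basis of $\HH_T^\bullet(\Fl_n)$ over $\ZZ[\sss]$. The \emph{normal form} $\NF(\xi)\in\ZZ[\ttt,\sss]$ of a class $\xi$ is its expansion in this basis, with $x_i$ replaced by $t_i$. Setting $\sss=\mathbf 0$ gives the same notions in $\HH^\bullet(\Fl_n)=\ZZ[\xx]/I_n$, where $I_n$ is generated by the homogeneous symmetric polynomials of positive degree. We have $\NF([X_u]^T)=\fS_u(\ttt,\sss)$ and $[R_u^w]^T=\fR_{w/u}(\xx,\sss)$.

\subsection{Grothendieck polynomials}

Let $\fs_i$ be the simple transpositions and $\partial_i$ the divided differences. Grothendieck polynomials are defined by $\fG_{w_0}=\prod_it_i^{n-i}$ and $\fG_{v\fs_i}=\partial_i((1-t_{i+1})\fG_v)$ for $v\fs_i<v$. Their sign-corrected versions $\fG^+_v(\ttt)=(-1)^{\ell(v)}\fG_v(-\ttt)$ satisfy
\begin{equation}\label{eq:groth}
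\fG^+_{v\fs_i}\;=\;\partial_i\big((1+t_{i+1})\,\fG^+_v\big)\qquad\text{for } v\fs_i<v.
\end{equation}
The map $t_i\mapsto1-[F_i/F_{i-1}]$ identifies $\ZZ[\ttt]/I_n$ with $K(\Fl_n)$. Under this map, $\fG_u$ represents $[\OO_{X_u}]$ and $\fG_u\fG_{w_0w}$ represents $[\OO_{R_u^w}]$; see \cite{KM} and \cite[\S4]{Bri}. Hence $\fG_{w/u}$ is the normal form of $\fG_u\fG_{w_0w}$ modulo the homogeneous ideal $I_n$.

\section{Equivariant Chern numbers of globally generated bundles}\label{sec:chern}

In this section we transfer Proposition \ref{prop:known}(iv) from representations to projective varieties, by collapsing a vector bundle in the manner of Kempf \cite{Kem}. For a trivial torus, the result is dual to the total Chern class theorems of \cite[Proposition 6.2]{Cid1} and \cite[Theorem 3.1]{Ngu}; see also \cite[\S9]{BEST}.

\begin{setup}\label{setup:bundles}
Let $H=(\CC^*)^r$ with $r\ge0$, and write $\HH^\bullet_H(\mathrm{pt})=\ZZ[z_1,\dots,z_r]$. Let $W_1,\dots,W_p$ be finite-dimensional representations of $H$ with weights in $\NN^r$. Let $Y$ be an irreducible projective $H$-variety with exact sequences of equivariant vector bundles
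\[
0\longrightarrow\mathcal S_k\longrightarrow W_k\otimes\OO_Y\longrightarrow\cE_k\longrightarrow0,\qquad r_k=\operatorname{rank}\cE_k .
\]
Let $\widetilde H=H\times(\CC^*)^p$ act on $W=\bigoplus_kW_k$, the $k$-th new factor scaling $W_k$ with weight $t_k$. Let $S\subset Y\times W$ be the total space of $\bigoplus_k\mathcal S_k$, and let $\widehat Y$ be its image in $W$.
\end{setup}

\begin{theorem}\label{thm:chern}
Assume Setup \ref{setup:bundles}. Then
\[
\Phi(\ttt,\mathbf z)\;=\;\int_Y\ \prod_{k=1}^p\Big(\sum_{j=0}^{r_k}c_j^H(\cE_k)\,t_k^{r_k-j}\Big)
\]
is a covolume polynomial, possibly zero. If $S\to\widehat Y$ is birational, then $\Phi=[\widehat Y]^{\widetilde H}$.
\end{theorem}

\begin{proof}
Let $(\CC^*)^p$ act trivially on $Y$. The subvariety $S\subset Y\times W$ is the zero scheme of the tautological section of $\bigoplus_k\cE_k$. This section is regular, and it is $\widetilde H$-equivariant once $\cE_k$ is twisted by the character $t_k$. So $[S]^{\widetilde H}$ is the top Chern class of the twisted bundle, which is the integrand above.

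Pushing forward along the proper map $Y\times W\to W$ gives $\Phi=e\,[\widehat Y]^{\widetilde H}$. Here $e$ is the degree of $S\to\widehat Y$ if this map is generically finite, and $e=0$ otherwise. The variety $\widehat Y$ is closed, irreducible and $\widetilde H$-stable, and every weight of $W$ lies in $\NN^{r+p}\setminus\{\mathbf 0\}$. Proposition \ref{prop:known}(iv) now applies.
\end{proof}

\section{Normal forms and skew Schubert polynomials}\label{sec:normal}

We first express normal forms as Chern numbers. For $\sss=\mathbf 0$, the formula below is the duality behind the chain formula of \cite{LS}.

\begin{lemma}\label{lem:NF}
For every $\xi\in\HH_T^\bullet(\Fl_n)$,
\[
\NF(\xi)\;=\;\int_{\Fl_n}\xi\cdot\prod_{k<i}(t_k-x_i)\;=\;\int_{\Fl_n}\xi\cdot\prod_{k=1}^n\Big(\sum_{j=0}^{n-k}c^T_j(Q_k)\,t_k^{n-k-j}\Big).
\]
The same formula holds in ordinary cohomology.
\end{lemma}

\begin{proof}
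The two integrals agree because $-x_{k+1},\dots,-x_n$ are the Chern roots of $Q_k$. Call their value $f(\ttt,\sss)$. It has degree at most $n-k$ in $t_k$. So it suffices to show that $f(\xx,\sss)$ and $\xi$ agree at every fixed point $v\in S_n$, where $x_k$ restricts to $s_{v(k)}$. The localization formula gives
\[
f(s_{v(1)},\dots,s_{v(n)},\sss)\;=\;\sum_{v'\in S_n}\xi|_{v'}\prod_{k<i}\frac{s_{v(k)}-s_{v'(i)}}{s_{v'(k)}-s_{v'(i)}}.
\]
The product vanishes unless $v(k)\in\{v'(1),\dots,v'(k)\}$ for all $k$, that is, unless $v'=v$. Hence the sum equals $\xi|_v$. The last assertion follows by setting $\sss=\mathbf 0$.
\end{proof}

For a subvariety $Y\subset\Fl_n$, let $\widehat Y\subset\mathrm{Mat}_{n,n}$ be the closure of the set of invertible matrices whose column flag lies in $Y$. Berget and Fink \cite{BF} studied the analogous lift from Grassmannians.

\begin{theorem}\label{thm:flag}
Let $Y\subset\Fl_n$ be an irreducible subvariety.
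\begin{enumerate}[\rm (i)]
\item The polynomial $\fS_Y(\ttt)$ is the equivariant class of $\widehat Y$ when column $k$ has weight $t_k$. It is a covolume polynomial.
\item If $Y$ is $T$-stable, then $\fS_Y(\ttt,-\sss)$ is the equivariant class of $\widehat Y$ when the entry $(j,k)$ has weight $t_k+s_j$. It is a covolume polynomial.
\end{enumerate}
\end{theorem}

\begin{proof}
In Setup \ref{setup:bundles}, take $W_k=\CC^n$, $\mathcal S_k=F_k$ and $\cE_k=Q_k$ for $1\le k\le n$. Take $H$ trivial in (i), and $H=T$ with $z_j=-s_j$ in (ii). By Lemma \ref{lem:NF}, the polynomial $\Phi$ equals $\fS_Y(\ttt)$ and $\fS_Y(\ttt,-\mathbf z)$, respectively.

The variety $S$ consists of the tuples $(F_\bullet,v_1,\dots,v_n)$ with $F_\bullet\in Y$ and $v_k\in F_k$. On a dense open subset the $v_k$ are linearly independent, and there they determine $F_\bullet$. Thus $S$ maps birationally onto $\widehat Y$, and Theorem \ref{thm:chern} gives both statements.
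\end{proof}

Next we recover \cite[Theorem 5.5]{CLM}.

\begin{proposition}\label{prop:recover}
Let $u\le w$ in $S_n\subset S_{2n}$. Let $\widetilde w_0$ be the longest element of $S_{2n}$, and put $\widetilde w=\widetilde w_0w_0w$. Then $u\le\widetilde w$, and $\fR_{w/u}(\ttt,\sss)$ is obtained from $\fS_{\widetilde w/u}(\ttt,\sss)$ by setting $s_{n+j}=s_j$ for $1\le j\le n$. In particular, $\fR_{w/u}(\ttt,-\sss)$ is a covolume polynomial.
\end{proposition}

\begin{proof}
Double Schubert polynomials are stable under $S_n\subset S_{2n}$. So the product $[X_u]^T[X^{\widetilde w}]^T$ on $\Fl_{2n}$ is represented by
\[
\fS_u(\ttt;s_1,\dots,s_n)\,\fS_{w_0w}(\ttt;s_{2n},\dots,s_{n+1}).
\]
This nonzero polynomial has degree at most $2(n-i)\le2n-i$ in $t_i$ for $i\le n$, and it involves no other $t_i$. Hence it is in normal form. The product of classes is therefore nonzero, so $u\le\widetilde w$, and the displayed polynomial is $\fS_{\widetilde w/u}(\ttt,\sss)$. The last claim follows from Theorem \ref{thm:flag} and Proposition \ref{prop:known}(ii).
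\end{proof}

\begin{proposition}\label{prop:converse}
Let $X\subset\PP^{m_1}\times\dots\times\PP^{m_p}$ be irreducible, and let $n=\sum_i(m_i+1)$. There is an irreducible $Y\subset\Fl_n$ such that $\fS_Y(\ttt)$ is a monomial times $P_{[X]}$, written in $p$ of the variables.
\end{proposition}

\begin{proof}
Consider the block upper triangular matrices with diagonal blocks of sizes $m_i+1$, such that the first columns of the diagonal blocks form a point of the multicone over $X$. They form an irreducible variety that meets $\GL_n$ and is stable under right multiplication by $B$. It is therefore $\widehat Y$ for an irreducible $Y\subset\Fl_n$. This variety is the product of the multicone, whose class is $P_{[X]}$, and a coordinate subspace, whose class is a monomial. Now apply Theorem \ref{thm:flag}(i).
\end{proof}

\begin{example}\label{ex}
Take $u=2143$ and $w=3412$, as in \cite[Remark 5.10]{CLM}. Then $R_u^w$ is given by $F_1\subset\langle e_2,e_3\rangle$ and $F_3\supset\langle e_1,e_4\rangle$. On the matrix variety, the entries $(1,1)$ and $(4,1)$ vanish, and the submatrix in rows $2,3$ and columns $1,2,3$ has rank at most one. Hence
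\[
\fS_{w/u}(\ttt,-\sss)=(t_1+s_1)(t_1+s_4)\big(t_1t_2+t_1t_3+t_2t_3+(t_1+t_2+t_3)(s_2+s_3)+s_2^2+s_2s_3+s_3^2\big).
\]
\end{example}

\section{$K$-theory and skew Grothendieck polynomials}\label{sec:K}

To apply Theorem \ref{thm:chern}, we realize a whole Grothendieck polynomial as the pushforward of a total Chern class. The idea of grouping the factors in \eqref{eq:groth} along the runs of a special reduced word, so that they form globally generated bundles, appears in the row and co-row constructions of Nguyen-Dang and Wang \cite{NW}. They apply it to the reciprocal polynomial, whereas we need a statement on the flag variety itself.

\begin{lemma}\label{lem:BS}
For every $w\in S_n$ there are a Bott--Samelson resolution $f\colon Z\to X^w$ and a globally generated bundle $\cG$ of rank $\ell(w)$ on $Z$ such that
\[
f_*\,c(\cG)\;=\;\fG^+_{w_0w}(\xx)\quad\text{in }\HH^\bullet(\Fl_n).
\]
\end{lemma}

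\begin{proof}
Taking minimal coset representatives successively gives a reduced expression
\[
w=\gamma_{n-1}\gamma_{n-2}\cdots\gamma_1,\qquad\gamma_j=\fs_j\fs_{j+1}\cdots\fs_{m_j-1},\qquad j\le m_j\le n.
\]
Let $(i_1,\dots,i_\ell)$ be this word. The variety $Z$ parametrizes sequences of flags $E_\bullet=F^0_\bullet,F^1_\bullet,\dots,F^\ell_\bullet$ with $F^a_k=F^{a-1}_k$ for $k\ne i_a$, and $f$ records $F^\ell_\bullet$.

Pulling back and pushing forward through the correspondence ``change the $i$-th space'' acts on $\HH^\bullet(\Fl_n)$ as $\partial_i$. The class of a point is $\fG^+_{w_0}(\xx)$. So the projection formula and \eqref{eq:groth} give, by induction on $\ell$,
\[
f_*\prod_{a=1}^\ell c\big((F^{a-1}_{i_a+1}/F^{a-1}_{i_a})^*\big)\;=\;\fG^+_{w_0w}(\xx).
\]

Let $G^j_\bullet$ be the flag reached just before the run $\gamma_j$. All earlier letters exceed $j$, so $G^j_j=E_j$. When the letter $k$ of this run is reached, the spaces of dimensions $k$ and $k+1$ are still $G^j_k$ and $G^j_{k+1}$. By the Whitney formula, the factors of the run multiply to $c\big((G^j_{m_j}/E_j)^*\big)$. The bundle $(G^j_{m_j}/E_j)^*$ is a quotient of the trivial bundle $(\CC^n/E_j)^*$. We take $\cG=\bigoplus_j(G^j_{m_j}/E_j)^*$.
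\end{proof}

\begin{theorem}\label{thm:K}
Let $u\le w$ and $d=\ell(w)-\ell(u)$. Then
\[
\widetilde\fG_{w/u}(\ttt,z)\;=\;\sum_{j=0}^d(-1)^jz^{d-j}\,\fG^{(j)}_{w/u}(\ttt)
\]
is a covolume polynomial.
\end{theorem}

\begin{proof}
Let $(Z,f,\cG)$ be as in Lemma \ref{lem:BS}. Applying the lemma to $w_0u$ and translating by $w_0$ gives a resolution $f'\colon Z'\to X_u$ and a globally generated bundle $\cG'$ with $f'_*c(\cG')=\fG_u^+(\xx)$. The maps $f$ and $f'$ are equivariant for $B$ and $B^-$, respectively, and they are isomorphisms over the open cells.

By Kleiman's theorem \cite{Kle}, a general translate of $f$ is transverse to $f'$, and the part of the fiber product lying over both open cells is dense. Since $B^-B$ is dense in $\GL_n$, equivariance shows that this already holds without translating. Thus $Y=Z\times_{\Fl_n}Z'$ is smooth of dimension $d$, and it has a dense open subset isomorphic to an open subset of $R_u^w$. In particular, $Y$ is irreducible. Let $\varphi\colon Y\to\Fl_n$ be the natural map. Transversality gives
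\[
\varphi_*\,c(\cG\oplus\cG')\;=\;f_*c(\cG)\cdot f'_*c(\cG')\;=\;\fG^+_{w_0w}(\xx)\,\fG^+_u(\xx).
\]

The bundle $\cG\oplus\cG'$ has rank at least $d$. A globally generated bundle of rank greater than $d$ on $Y$ has a nowhere vanishing section. Dividing by such sections, we obtain a globally generated bundle $\cE$ of rank $d$ with $c(\cE)=c(\cG\oplus\cG')$. Since $I_n$ is homogeneous, comparing degrees yields $\NF(\varphi_*c_j(\cE))=(-1)^j\fG^{(j)}_{w/u}$. By Lemma \ref{lem:NF},
\[
\widetilde\fG_{w/u}(\ttt,z)\;=\;\int_Y\Big(\sum_{j=0}^dc_j(\cE)z^{d-j}\Big)\prod_{k=1}^n\Big(\sum_{j=0}^{n-k}c_j(\varphi^*Q_k)\,t_k^{n-k-j}\Big).
\]
Theorem \ref{thm:chern}, with $H$ trivial, completes the proof.
\end{proof}

For the permutations of Example \ref{ex}, one finds $\fG_{w/u}=t_1^2(t_1t_2+t_1t_3+t_2t_3-2t_1t_2t_3)$.

\begin{corollary}\label{cor:properties}
The polynomials $\fS_Y(\ttt)$ and $\fS_Y(\ttt,-\sss)$ of Theorem \ref{thm:flag} and the polynomials $\widetilde\fG_{w/u}(\ttt,z)$ are dually Lorentzian, have M-convex support, and are discretely log-concave. Moreover, every lattice point of the Newton polytope of $\fG_{w/u}$ belongs to its support.
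\end{corollary}

\begin{proof}
The first statement follows from Theorems \ref{thm:flag} and \ref{thm:K} and Proposition \ref{prop:known}(i). Normal forms in $\ZZ[\ttt]$ have degree at most $\binom n2=\deg\fS_{w/u}+d$. So forgetting the exponent of $z$ identifies the support of $\widetilde\fG_{w/u}$ with that of $\fG_{w/u}$. The second statement follows, since an M-convex set contains all lattice points of its convex hull.
\end{proof}

\section{A skew Schubert polynomial that is not denormalized Lorentzian}\label{sec:counter}

In this section we prove Theorem \ref{D}, using ordinary cohomology throughout. The construction starts from a curve in a flag variety, cut out by three Schubert conditions, on which $F_1^*$ has degree $1$ and $F_2^*$ has degree $5$. Two of the conditions define a Richardson variety, and the third is supplied by the Chern classes in Lemma \ref{lem:NF}. We then let the ambient vector space vary over a large base.

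\subsection{The Richardson variety}

\begin{setup}\label{setup:counter}
Fix $m\ge3$. Write $\CC^{10m}=U_1\oplus\dots\oplus U_{10}$, where $U_i$ is spanned by the $i$-th block of $m$ basis vectors. Let $U_{\le i}$ and $U_{>i}$ be the partial sums. Define permutations in $S_{10m}$ by
\begin{align*}
u&=(1,\,2m+1,\,4m+1,\,6m+1,\,8m+1,\,m+1,\,3m+1,\,5m+1,\,7m+1,\,9m+1,\,\dots),\\
w&=(2m,\,7m,\,10m,\,9m,\,8m,\,6m,\,5m,\,4m,\,3m,\,m,\,\dots),
\end{align*}
where the remaining values are increasing in $u$ and decreasing in $w$.
\end{setup}

The ascents of $w$ are $1,2,10$, and the descents of $u$ are $5,10$. By the tableau criterion \cite[Theorem 2.6.3]{BB}, rank conditions are needed only in these dimensions, and
\begin{align*}
X^w&=\{F_1\subset U_{\le2},\quad F_2\subset U_{\le7},\quad\dim(F_{10}\cap U_{\le i})\ge i\ \text{ for }1\le i\le9\},\\
X_u&=\{\dim(F_5\cap U_{>2j})\ge5-j\ \text{ for }1\le j\le4,\quad\dim(F_{10}\cap U_{>i})\ge10-i\ \text{ for }1\le i\le9\}.
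\end{align*}
The flag $u$ lies in $X^w$, so $u\le w$. Put $R=R_u^w$. The conditions on $F_{10}$ together say that $F_{10}=L_1\oplus\dots\oplus L_{10}$ for lines $L_i\subset U_i$.

Let $Z$ be the variety of partial flags $(F_1,F_2,F_5,F_6,\dots,F_{10})$ satisfying the conditions above. We have locally trivial fibrations
\[
R\xrightarrow{\ \rho\ }Z\xrightarrow{\ \pi\ }P=\PP(U_1)\times\dots\times\PP(U_{10}).
\]
The fiber of $\rho$ is $\Fl_3\times\Fl_{10m-10}$. The fiber $Z_0$ of $\pi$ consists of the partial flags in $\CC^{10}$ with $F_1\subset E_2$, $F_2\subset E_7$, and $F_5$ in the opposite Schubert variety of $\Gr(5,10)$ with partition $\delta=(4,3,2,1)$. It is a Richardson variety of dimension $21$ in a partial flag variety.

On $P$ and $Z$ we use the classes
\[
h_i=c_1(L_i^*),\qquad x=c_1(F_1^*),\qquad y=c_1(F_2^*),\qquad D=\prod_{k=6}^9c(F_{10}/F_k)^2.
\]
Thus $D=D_0+\dots+D_{20}$ is the total Chern class of a bundle of rank $20$. For a class $\xi$ on $Z$, set
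\[
\langle\xi\rangle=\pi_*(\xi D\cap[Z])\in\HH^\bullet(P).
\]
Since $\pi$ is locally trivial, this operation commutes with restriction to smooth subvarieties of $P$.

\begin{lemma}\label{lem:push}
We have $\langle1\rangle=0$, $\langle x\rangle=1$, $\langle y\rangle=5$, and
\[
\langle xy\rangle=20+\sum_{i=1}^{10}a_ih_i,\qquad\text{where}\quad a_1=a_2=1\quad\text{and}\quad\sum_{i=1}^{10}a_i=-13.
\]
\end{lemma}

\begin{proof}
The map $\pi$ has relative dimension $21$. So $\langle1\rangle=0$, the classes $\langle x\rangle$ and $\langle y\rangle$ are the numbers $\int_{Z_0}xD_{20}$ and $\int_{Z_0}yD_{20}$, and $\langle xy\rangle$ is the sum of $\int_{Z_0}xyD_{19}$ and the linear form $\pi_*(xyD_{20}\cap[Z])$.

\emph{Step 1: the three integrals over $Z_0$.}
Let $\Gamma$ be the smooth variety of flags $F_1\subset F_2\subset F_5\subset\CC^{10}$ with $F_1\subset E_2$ and $F_2\subset E_7$. Write $\sigma_\lambda$ for the Schubert classes of $\Gr(5,10)$, and $s_\lambda$ for Schur polynomials. Then $Z_0$ is the full flag bundle of $\CC^{10}/F_5$ over a Richardson subvariety of $\Gamma$, whose class is the pullback of $\sigma_\delta$.

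Put $\xi_i=c_1(F_i/F_{i-1})$, so that $D=\prod_{i=6}^{10}(1+\xi_i)^{2(i-6)}$. Pushforward along the flag bundle is antisymmetrization in $\xi_6,\dots,\xi_{10}$ followed by division by $\prod_{i<j}(\xi_j-\xi_i)$. By the bialternant formula, it sends $D$ to $s_\delta(1+\xi_6,\dots,1+\xi_{10})$. The top component of this polynomial is $s_\delta(\xi)$. The next one is obtained by differentiating the alternant with exponents $(8,6,4,2,0)$, and it equals
\[
8s_{3321}(\xi)+6s_{4221}(\xi)+4s_{4311}(\xi)+2s_{432}(\xi).
\]
Since $s_\mu(\xi)=\sigma_{\mu'}$, with $\mu'$ the conjugate partition, we get
\[
D_{20}\longmapsto\sigma_\delta,\qquad D_{19}\longmapsto8\sigma_{432}+6\sigma_{4311}+4\sigma_{4221}+2\sigma_{3321}.
\]

On $\Gamma$, the classes $x$ and $y-x$ are represented by the transverse divisors $\{F_1=E_1\}$ and $\{F_2\subset E_6\}$, and $x^2=0$. These two divisors and their intersection map birationally onto Schubert varieties with partitions $(5)$, $(4,1)$ and $(5,1)$. So pushforward to $\Gr(5,10)$ gives
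\[
x\longmapsto\sigma_5,\qquad y\longmapsto\sigma_5+\sigma_{41},\qquad xy\longmapsto\sigma_{51}.
\]

Let $\nu=(5,4,3,2,1)$ be the complement of $\delta$ in the $5\times5$ square. Then $\int\sigma_\lambda\sigma_\mu\sigma_\delta$ is the coefficient of $s_\lambda$ in $s_{\nu/\mu}$. The shape $\nu/\delta$ consists of five disconnected boxes, and $s_{(1)}^5$ contains $s_5$ once and $s_{41}$ four times. Hence $\langle x\rangle=1$ and $\langle y\rangle=5$. If $\mu$ is $\delta$ with a corner removed, then $s_{\nu/\mu}=s_{21}s_{(1)}^3$, which contains $s_{51}$ once. Hence $\int_{Z_0}xyD_{19}=8+6+4+2=20$.

\emph{Step 2: the sum of the $a_i$.}
Restrict to the diagonal $\PP^{m-1}\subset P$, where every $L_i$ is $\OO(-1)$ and every $h_i$ is the hyperplane class $h$. The family becomes $\PP^{m-1}\times Z_0$, and the tautological bundles are those of $Z_0$ twisted by $\OO(-1)$. In terms of classes on $Z_0$, the class $xyD_{20}$ restricts to
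\[
(x+h)(y+2h)(D_{20}-hD_{19}+\cdots).
\]
Integrating over $Z_0$ gives $\sum_ia_i=2\cdot1+5-20=-13$.

\emph{Step 3: the coefficients $a_1$ and $a_2$.}
Restrict to a copy of $\PP(U_1)$ by fixing $L_2,\dots,L_{10}$. Then $x$ is represented by the zero divisor of $F_1\to L_2$, which is the locus $F_1=L_1$. On this locus $F_k=L_1\oplus F_k'$ with $F'_k\subset L_2\oplus\dots\oplus L_{10}$, and the conditions on $F'_\bullet$ do not involve $L_1$. So the divisor has the form $\PP(U_1)\times\Delta$, and the classes $D$ and $y-h_1$ on it are pulled back from $\Delta$. It follows that $a_1=\int_\Delta D=\langle x\rangle=1$. The conditions defining $Z$ are symmetric in $L_1$ and $L_2$, so $a_2=1$ as well.
\end{proof}

\begin{proposition}\label{prop:matrix}
Put $I_{b,c}=\int_Zx^by^c\prod_{k=6}^9c(Q_k)^2$. If $m\ge282$, then the matrix
\[
M=\begin{pmatrix}I_{2,1}&I_{1,1}&I_{2,0}\\ I_{1,1}&I_{0,1}&I_{1,0}\\ I_{2,0}&I_{1,0}&0\end{pmatrix}
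\]
has two positive eigenvalues.
\end{proposition}

\begin{proof}
For $k\le10$ we have $c(Q_k)=c(F_{10}/F_k)\prod_i(1-h_i)^{-1}$. Therefore
\[
I_{b,c}=\kappa\,\Lambda(\langle x^by^c\rangle),\qquad\text{where}\quad\kappa=\binom{m+6}{7}^{10}\quad\text{and}\quad\Lambda(\eta)=\frac1\kappa\int_P\eta\prod_{i=1}^{10}(1-h_i)^{-8}.
\]
The coefficient of $h^j$ in $(1-h)^{-8}$ is $\binom{j+7}7$. With $p=\frac{m-1}{m+6}$ and $q=\frac{m-2}{m+5}$, this gives
\[
\Lambda(1)=1,\qquad\Lambda(h_i)=p,\qquad\Lambda(h_i^2)=pq,\qquad\Lambda(h_ih_j)=p^2\quad(i\ne j).
\]
Since $F_1\subset L_1\oplus L_2$, we have $(x-h_1)(x-h_2)=0$. Lemma \ref{lem:push} then yields
\[
\langle x^2\rangle=h_1+h_2,\qquad\langle x^2y\rangle=(h_1+h_2)\langle xy\rangle-5h_1h_2 .
\]
It also gives $\Lambda(h_i\langle xy\rangle)=20p+pq-14p^2$ for $i=1,2$. Altogether,
\[
\frac M\kappa=\begin{pmatrix}40p+2pq-33p^2&20-13p&2p\\ 20-13p&5&1\\ 2p&1&0\end{pmatrix},
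\]
and
\[
\det\frac M\kappa\;=\;p\,(40-39p-2q)\;=\;p\left(\frac{273}{m+6}+\frac{14}{m+5}-1\right).
\]
The last factor decreases with $m$, and for $m=282$ it equals $\frac{91}{96}+\frac2{41}-1=-\frac{13}{3936}$. So $M$ has negative determinant and positive trace. A real symmetric $3\times3$ matrix with these properties has exactly two positive eigenvalues.
\end{proof}

\begin{remark}
As $m\to\infty$, the matrix $M/\kappa$ tends to
\[
\begin{pmatrix}9&7&2\\7&5&1\\2&1&0\end{pmatrix},
\]
which has determinant $-1$. Its nonzero entries are the numbers $\int h^{3-b-c}(h+f)^b(2h+5f)^c$ on $\PP^2\times\PP^1$, where $h$ and $f$ are the hyperplane classes. The factor $\PP^1$ plays the role of the curve mentioned at the start of the section.
\end{remark}

\subsection{From Chern numbers to coefficients}

The integrals $I_{b,c}$ use each of $Q_6,\dots,Q_9$ twice, while Lemma \ref{lem:NF} supplies each bundle once. The next lemma lets us repeat a bundle.

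\begin{lemma}\label{lem:repeat}
Let $1\le k\le n$. For $v\in S_n$, let $v^+\in S_{n+1}$ be obtained by inserting the value $n+1$ after position $k$. For all $v_1\le v_2$ in $S_n$, the map
\[
\iota(F_\bullet)=(F_1,\dots,F_k,\ F_k\oplus\CC e_{n+1},\dots,F_n\oplus\CC e_{n+1})
\]
restricts to an isomorphism $R_{v_1}^{v_2}\to R_{v_1^+}^{v_2^+}$. Moreover, $\iota^*c(Q_j)=c(Q_j)$ for $j\le k$, and $\iota^*c(Q_j)=c(Q_{j-1})$ for $j>k$.
\end{lemma}

\begin{proof}
The map $\iota$ is a $\GL_n$-equivariant closed embedding that sends $v$ to $v^+$. So it sends the first Richardson variety into the second. Both are irreducible, and they have the same dimension because $\ell(v^+)=\ell(v)+n-k$. Finally, $\iota^*Q_j$ is $Q_j\oplus\OO$ for $j\le k$ and $Q_{j-1}$ for $j>k$.
\end{proof}

\begin{theorem}\label{thm:counter}
Assume Setup \ref{setup:counter} with $m\ge282$, and let $n\ge10m+4$. Form $\bar u,\bar w\in S_n$ from $u,w$ by inserting the values $10m+1,\dots,10m+4$ after the sixth, seventh, eighth and ninth original entries, respectively, and appending $10m+5,\dots,n$. Then $\fS_{\bar w/\bar u}(\ttt)$ is not denormalized Lorentzian.
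\end{theorem}

\begin{proof}
By Lemma \ref{lem:NF} and repeated use of Lemma \ref{lem:repeat},
\[
\fS_{\bar w/\bar u}(\ttt)\;=\;\prod_{j=1}^nt_j^{n-j}\cdot\int_R\ \prod_{j=1}^n\Big(\sum_{i\ge0}c_i(Q_{k_j})\,t_j^{-i}\Big),
\]
where
\[
(k_1,\dots,k_n)=(1,2,3,4,5,6,6,7,7,8,8,9,9,10,11,\dots,10m,\dots,10m).
\]
Suppose that this polynomial is denormalized Lorentzian. By Proposition \ref{prop:known}(iii), so is the polynomial $g$ obtained by setting $t_6=\dots=t_{13}=t_0$. Let $\ttt^\mu$ be the image under this substitution of the monomial
\[
\prod_{j=1}^nt_j^{n-j}\cdot t_3^{-2}\,t_4^{-1}\prod_{j\ge15}t_j^{-(10m-k_j)}.
\]

Consider the class $\theta=c_2(Q_3)\,c_1(Q_4)\prod_{k=11}^{10m}c_{10m-k}(Q_k)$ on $R$. On each fiber of $\rho$ it restricts to the product of the top Chern classes of the tautological quotient bundles, which is the class of a point. Hence $\rho_*(\theta\cap[R])=[Z]$. Also $c_b(Q_1)=x^b$ and $c_1(Q_2)=y$. Let $d=\dim Z=10m+11$. For $0\le b\le2$ and $0\le c\le1$, we conclude that
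\[
\text{the coefficient of }\ \ttt^\mu\,t_0^{-(d-b-c)}\,t_1^{-b}\,t_2^{-c}\ \text{ in $g$ equals }I_{b,c}.
\]
For $c=-1$ this coefficient is zero, since $g$ has degree at most $n-2$ in $t_2$.

Now put $\alpha=\mu-(d-1)\ee_0-2\ee_1-\ee_2$. This vector is nonnegative, because $\mu_0=8n-76>d$, $\mu_1=n-1$ and $\mu_2=n-2$. It satisfies $|\alpha|=\deg g-2$. The matrix of coefficients of $\ttt^{\alpha+\ee_i+\ee_j}$ in $g$, for $i,j\in\{0,1,2\}$, is exactly the matrix $M$ of Proposition \ref{prop:matrix}. It has two positive eigenvalues, which contradicts \eqref{eq:hessian}.
\end{proof}

Taking $m=282$ proves Theorem \ref{D}. We close with two problems that our arguments leave open.

\begin{question}
\begin{enumerate}[\rm (a)]
\item What is the least $n$ for which some skew Schubert polynomial of $S_n$ is not denormalized Lorentzian?
\item Does Theorem \ref{B} extend to torus-equivariant $K$-theory?
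\end{enumerate}
\end{question}

\end{document}
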